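\documentclass[runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\qed}{\hfill$\square$}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand*\D{\,\mathrm{d}}

\begin{document}

\title{Online Matching with Stochastic Rewards:\\
A Short and Tight Analysis of Ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short and Tight Analysis of Ranking}
\institute{}
\maketitle

\begin{abstract}
Huang, Jiang, Shen, Song, Wu, and Zhang (2023) proved that Ranking is
$0.572$-competitive against the non-stochastic optimum in Online Matching with
Stochastic Rewards, whenever all edges have the same success probability.
Their proof passes to infinitesimal probabilities and then identifies the worst
case of a dual constraint in four stages.

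This paper gives a short, self-contained proof that needs neither the limit nor
any worst-case characterization. We generate the outcome of each edge with two
coins. Conditioning on some of the coins turns the dual constraint into an
inequality in one real variable. The proof applies to every common success
probability, and compares Ranking with the Matching Linear Program. In a
separate argument, we show that the resulting ratio $0.5727\ldots$ is the exact
competitive ratio of Ranking.
\end{abstract}

\section{Introduction}

Consider a news site with one ad slot per page and a number of advertisers, each
of whom wants to buy a single click. Whenever a reader opens a page, the site
has to pick a relevant advertiser on the spot. Most readers ignore the ad. The
page view is then used up, while the advertiser is still waiting for its click.

Mehta and Panigrahi~\cite{MP} modeled this situation as Online Matching with
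Stochastic Rewards. It is the Online Bipartite Matching problem of Karp,
Vazirani, and Vazirani~\cite{KVV}, except that a match succeeds only with some
probability. The Ranking algorithm of~\cite{KVV} applies without change: order
the advertisers at random once, and always pick the first relevant one that is
still waiting. For equal success probabilities, Mehta and Panigrahi showed that
Ranking obtains a $0.534$ fraction of the non-stochastic optimum. Huang et
al.~\cite[Theorem~3]{HJSSWZ} raised this to $0.572$.

The latter proof is much longer than the classical analyses of Ranking. Its dual
constraint involves an offline vertex $u$, a set $S$ of its neighbors, and the
arrival times and critical ranks of all its neighbors. After reducing to
infinitesimal probabilities, Huang et al.\ determine in turn the worst arrival
order, the worst critical ranks outside $S$, the worst size of $S$, and the
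worst critical ranks inside $S$. The last stage takes three further lemmas. Can
the constraint be verified without finding its worst case?

\subsection{Our Results}

We give \emph{a direct proof of the theorem of Huang et al.}, with the same
constant $\Gamma = 0.5727\ldots$ (Theorem~\ref{thm:main}). It rests on two
observations.

First, the relevant gain around $u$ is at least the expectation of a single
prize, awarded when $u$ succeeds. We generate each edge of $u$ with a red coin,
which accounts for the benchmark's use of the edge, and a blue coin, which
supplies the remaining success probability. If a relevant blue coin shows heads,
the prize is already as large as we need. Otherwise only the red coins matter,
and their probabilities are exact exponentials by design.

Second, the prize is an integral over thresholds $t$, and the contribution of
threshold $t$ has a lower bound that depends on one number: the benchmark's mass
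on neighbors with critical rank at least $t$. Hence the constraint can be
checked for each $t$ separately. Table~\ref{tab:summary} shows what these
observations replace.

\begin{table}[t]
\centering
\caption{Summary of the two proofs.}
\label{tab:summary}
\begin{tabular}{l@{\qquad}l}
\toprule
Huang et al.~\cite{HJSSWZ} & This paper \\
\midrule
Reduction to infinitesimal probabilities & Two coins per edge \\
Perturbation to distinct critical ranks & Not needed \\
Worst arrival order & One probability bound, Eqn.~\eqref{eqn:first-red} \\
Worst critical ranks outside $S$ & Conditioning on the blue coins \\
Worst size of $S$ & Not needed \\
Worst critical ranks inside $S$, final minimization
  & Lemma~\ref{lem:scalar} at each threshold \\
\bottomrule
\end{tabular}
\end{table}

We also give \emph{a matching hard instance} (Theorem~\ref{thm:tight}), which to
our knowledge is new. It shows that no analysis of Ranking can improve $\Gamma$.
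In particular, for equal infinitesimal probabilities, Ranking has a strictly
smaller competitive ratio than Stochastic Balance, which is
$0.576$-competitive~\cite{HZ}.

\subsection{Related Works}

The closest work is that of Huang et al.~\cite{HJSSWZ}, and we keep their setup.
The gain splitting function is theirs, as is the description of the matches of
an offline vertex by the critical ranks of all its neighbors
(Lemma~\ref{lem:structure}). Up to the substitution $z \mapsto 1-z$, the case
$a=(e-1)b$ of our Lemma~\ref{lem:scalar} appears inside an exchange argument in
their Appendix~B.2. We prove all of these ingredients here. The new step is
Lemma~\ref{lem:surplus}, which lets that inequality finish the proof by itself.

Gain splitting and critical ranks come from Devanur, Jain, and
Kleinberg~\cite{DJK}; see Birnbaum and Mathieu~\cite{BM} and Eden et
al.~\cite{EFFS} for other short analyses with deterministic rewards. Huang and
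Zhang~\cite{HZ} handled stochastic rewards by amortizing the dual constraint
over many neighbors, and our Lemma~\ref{lem:dual} is a fractional form of their
condition. The comparison of two runs on fixed edge outcomes follows Goyal and
Udwani~\cite{GU}. The graph in our hard instance has the shape of the standard
example against uniformly random matching~\cite{KVV}. Feng et al.~\cite{FLWZ}
analyze Ranking with deterministic rewards on a related graph by a similar
recurrence.

Against the non-stochastic optimum, no online algorithm is better than
$0.597$-competitive~\cite{ZSZJD}; see~\cite{U26} for an account of later work.
Against the weaker stochastic benchmarks, Ranking is $(1-\frac1e)$-competitive
for equal probabilities~\cite{GU}, for which Udwani~\cite{U24} found a short
proof by reduction. He recently beat $\frac12$ for arbitrary probabilities in
that setting~\cite{U26}. Huang et al.~\cite{HJSSWZ} also have results for a
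stochastic benchmark, which we do not revisit.

\subsection{Paper Outline}

Section~\ref{sec:prelim} fixes the model and the primal dual condition.
Section~\ref{sec:ranking} proves the competitive ratio. The hard instance is in
Section~\ref{sec:tight}, and is not used in that proof.

\section{Preliminaries}
\label{sec:prelim}

Throughout the paper, let
\[
  \kappa = 1-\frac1e~, \qquad
  \varphi(z) = 1-e^{-z}~, \qquad
  \psi(z) = e^{z-1}-e^{-1}~.
\]
Both $\varphi$ and $\psi$ increase from $0$ to $\kappa$ on $[0,1]$.

\subsection{Model}

An instance consists of a finite bipartite graph $(U,V,E)$, an arrival order of
$V$, and a success probability $0<p\le 1$. The \emph{offline} vertices in $U$
are all \emph{available} at the start. When an \emph{online} vertex $v \in V$
arrives, its edges are revealed, and the algorithm may match it to one available
neighbor $u$. The match succeeds with probability $p$, in which case $u$ becomes
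\emph{successful} and is no longer available. In either case $v$ leaves. We draw
the outcomes of all edges independently in advance, and reveal an outcome only
when its edge is matched. Let $\ALG$ be the expected number of successful
vertices.

\smallskip
\noindent\emph{Benchmark.~}
The \emph{non-stochastic optimum} $\OPT$ is the maximum of
$\sum_{u} \min\{p|S_u|,1\}$ over disjoint sets $S_u$, where $S_u$ consists of
neighbors of $u$. An algorithm is $\Gamma$-competitive if
$\ALG \ge \Gamma\cdot\OPT$ on all instances.

\subsection{Matching Linear Program}

The \emph{Matching LP} has a variable $x_{uv} \ge 0$ for each edge:
\[
  \max \sum_{(u,v)\in E} p\,x_{uv}
  \qquad \text{s.t.} \qquad
  \sum_{v} p\,x_{uv} \le 1 \quad \forall u \in U~, \qquad
  \sum_{u} x_{uv} \le 1 \quad \forall v \in V~.
\]
Its value is at least $\OPT$: take $x_{uv} = \min\{1, 1/(p|S_u|)\}$ for
$v \in S_u$, and $x_{uv}=0$ otherwise.

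\begin{lemma}
\label{lem:dual}
Let $x$ be feasible for the Matching LP. Starting from $\alpha=\beta=0$, let
every match $(u,v)$, successful or not, add nonnegative amounts with sum $p$ to
$\alpha_u$ and $\beta_v$. If every $u \in U$ satisfies
\begin{equation}
\label{eqn:dual}
  \E\Big[\alpha_u + \sum_v x_{uv}\beta_v\Big] ~\ge~ \Gamma \sum_v p\,x_{uv}~,
\end{equation}
then $\ALG \ge \Gamma \sum_{(u,v) \in E} p\,x_{uv}$.
\end{lemma}

\begin{proof}
Each match succeeds with probability $p$ given the past, so
$\ALG = \E[\sum_u \alpha_u + \sum_v \beta_v]$. Now sum Eqn.~\eqref{eqn:dual}
over $u$ and use $\sum_u x_{uv} \le 1$.
\qed
\end{proof}

\subsection{Algorithm}

\textbf{Ranking} gives the offline vertices independent uniform ranks
$\rho_u \in [0,1]$. Each online vertex is matched to its available neighbor of
least rank, if it has one. We ignore the null event that two ranks coincide or
that a rank equals $1$.

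\section{Ranking}
\label{sec:ranking}

\subsection{Basics}

\emph{Dual Updates.~}
Let $g:[0,1]\to[0,1]$ be non-decreasing with $g(1)=1$. A match $(u,v)$ adds
$p\,g(\rho_u)$ to $\alpha_u$ and $p\,(1-g(\rho_u))$ to $\beta_v$.

\smallskip
\noindent\emph{Characterization of Matching.~}
For the whole section, fix a feasible $x$ and an offline vertex $u$. Also fix
the ranks of the other offline vertices and the outcomes of their edges. All
expectations are over the rank $\rho = \rho_u$ and the outcomes of the edges of
$u$.

The \emph{reference run} is the run of Ranking with $u$ deleted. The
\emph{critical rank} $\mu_v$ of an online vertex $v$ is the rank of its partner
in the reference run, or $1$ if it has none. For $0 \le t \le 1$, define
\[
  N(t) = \{ v : (u,v) \in E,\ \mu_v \ge t \}~, \qquad
  P(t) = \sum_{v \in N(t)} p\,x_{uv} ~\in~ [0,1]~.
\]

\begin{lemma}[cf.\ Lemma 4 of~\cite{HJSSWZ}]
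\label{lem:structure}
In the actual run, for any rank $\rho$ and any outcomes of the edges of $u$:
\begin{enumerate}
\item[(a)] every online vertex $v$ has $\beta_v \ge p\,(1-g(\mu_v))$;
\item[(b)] $u$ is matched to the vertices of $N(\rho)$ in arrival order until
  one of these matches succeeds, and to no other vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that, at all times, a vertex available in the reference run is also
available in the actual run. Suppose this holds when $v$ arrives, and that in
the actual run $v$ succeeds with a vertex $u'$ that is available in both runs.
As $u'$ is the choice of $v$ from the larger available set, it is also its
choice from the smaller one. So $u'$ succeeds in the reference run too, and the
claim is preserved. Thus, if $\mu_v<1$, then $v$ gets a partner of rank at most
$\mu_v$, which gives (a). If $\mu_v=1$, then (a) is trivial.

The vertices of rank below $\rho$ take priority over all others. By induction on
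the arrivals, they receive the same matches in both runs. Hence a neighbor $v$
of $u$ goes to one of them exactly when $\mu_v<\rho$. Otherwise $v$ goes to $u$
whenever $u$ is available. This is (b).
\qed
\end{proof}

\noindent\emph{Expectation of Dual Variables.~}
A vertex $v$ matched to $u$ adds $p\,g(\rho)$ to $\alpha_u$, and its $\beta_v$
exceeds the bound in Lemma~\ref{lem:structure}(a) by $p\,(g(\mu_v)-g(\rho))$.
Accordingly, define the \emph{surplus} at rank $\rho$ as
\[
  W(\rho) = \sum_{v \in N(\rho)} \Pr[\,v \text{ is matched to } u \mid \rho\,]
  \cdot \Big( p\,g(\rho) + p\,x_{uv}\big(g(\mu_v)-g(\rho)\big) \Big)~.
\]
Applying Lemma~\ref{lem:structure}(a) to the neighbors not matched to $u$, we
get
\begin{equation}
\label{eqn:baseline}
  \E\Big[\alpha_u + \sum_v x_{uv}\beta_v\Big]
  ~\ge~ \sum_v p\,x_{uv}\big(1-g(\mu_v)\big) + \int_0^1 W(\rho) \D\rho~.
\end{equation}

\subsection{Non-stochastic Benchmark}

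Let $c \in (0,1)$ be the solution of
\begin{equation}
\label{eqn:c}
  c\,(1+\kappa-\ln c) = 2-\kappa~.
\end{equation}
The left-hand side is increasing on $(0,1)$. It is below $1.367$ at $0.675$ and
above $1.368$ at $0.676$, whereas $2-\kappa = 1.3678\ldots$. So $0.675<c<0.676$.
Define $\Gamma = 1-\kappa c = 0.5727\ldots$.

\begin{theorem}
\label{thm:main}
On every instance with equal success probabilities, the expected objective of
Ranking is at least $\Gamma > 0.572$ times the value of the Matching LP, and
hence at least $\Gamma\cdot\OPT$.
\end{theorem}

We will verify Eqn.~\eqref{eqn:dual} with the gain splitting function
of~\cite{HJSSWZ}. Put $r = (1-c)/\kappa < 0.52$ and
\[
  g(t) =
  \begin{cases}
    \dfrac{\kappa c}{1-\kappa t} & 0 \le t \le r~; \\[1.5ex]
    \kappa & r \le t < 1~; \\
    1 & t = 1~.
  \end{cases}
\]
Direct integration and Eqn.~\eqref{eqn:c} give
\begin{equation}
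\label{eqn:g}
  \int_0^1 g(t) \D t ~=~ -c\ln c + \kappa - 1 + c ~=~ \Gamma ~=~ 1-g(0)~.
\end{equation}
Since $g$ grows only on $[0,r]$ and by its jump at $1$, any $\rho \le r$ and
$v \in N(\rho)$ satisfy
\begin{equation}
\label{eqn:layers}
  g(\mu_v) ~=~ g(\rho) + \int_\rho^r g'(t)\,\one[v \in N(t)] \D t
  + (1-\kappa)\,\one[v \in N(1)]~.
\end{equation}
Finally, for $\rho \le r$ let $h(\rho) = g(\rho)/\kappa-\kappa$. We have
$0 \le h(\rho) \le 1-\kappa$, because
$\kappa^2 \le \kappa c \le g(\rho) \le \kappa$.

\begin{lemma}[Surplus at a Fixed Rank]
\label{lem:surplus}
If $r \le \rho < 1$, then $W(\rho) \ge \varphi(P(1))$. If $\rho<r$, then
\begin{equation}
\label{eqn:surplus}
  W(\rho) ~\ge~ g(\rho)\,\varphi(P(\rho))
  + \int_\rho^r g'(t)\,\psi(P(t)) \D t + h(\rho)\,\psi(P(1))~.
\end{equation}
\end{lemma}

\begin{proof}
Give each $v \in N(\rho)$ two coins, all independent. The \emph{red} coin shows
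heads with probability
\[
  q_v = 1-e^{-p\,x_{uv}} ~\le~ p\,x_{uv} ~\le~ p~,
\]
and the \emph{blue} coin with probability $(p-q_v)/(1-q_v)$. At least one of the
two shows heads with probability exactly $p$, so we may take this event to be
the success of edge $(u,v)$. For $t \ge \rho$, the probability that some red
coin in $N(t)$ shows heads is $\varphi(P(t))$.

If $u$ succeeds with $v$, award a \emph{prize} of $g(\mu_v)$ when the red coin
of $v$ shows heads, and of $g(\rho)$ otherwise. If $u$ never succeeds, the prize
is $0$. Whether $v$ is matched to $u$ does not depend on the coins of $v$. Thus
the expected prize is given by the formula for $W(\rho)$ with $q_v$ in place of
$p\,x_{uv}$. As $g(\mu_v) \ge g(\rho)$, this is at most $W(\rho)$, and it
suffices to prove both bounds for the expected prize. By
Lemma~\ref{lem:structure}(b),
\begin{equation}
\label{eqn:any-head}
  \text{if any coin shows heads, then the prize is at least } g(\rho)~.
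\end{equation}

\noindent\emph{Case $\rho \ge r$.~}
Condition on all coins except the red coins in $N(1)$. If one of the conditioned
coins shows heads, the prize is at least $g(\rho) = \kappa \ge \varphi(P(1))$.
If none does, the prize is $g(1)=1$ with probability $\varphi(P(1))$.

\smallskip
\noindent\emph{Case $\rho<r$.~}
Condition on the blue coins. Since $\varphi,\psi \le \kappa$, the right-hand
side of Eqn.~\eqref{eqn:surplus} is at most $\kappa\,(g(r)+h(\rho)) = g(\rho)$.
By~\eqref{eqn:any-head}, we are done if a blue coin shows heads.

Otherwise, let $v^*$ be the earliest vertex of $N(\rho)$ whose red coin shows
heads. It exists with probability $\varphi(P(\rho))$, and the prize is then
$g(\mu_{v^*})$. For $t \ge \rho$, we surely have $v^* \in N(t)$ if there is a
red head in $N(t)$ and none in $N(\rho)\setminus N(t)$. Since $P(\rho) \le 1$,
\begin{equation}
\label{eqn:first-red}
  \Pr[\,v^* \in N(t)\,]
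  ~\ge~ \big(1-e^{-P(t)}\big)\, e^{P(t)-P(\rho)} ~\ge~ \psi(P(t))~.
\end{equation}
Expand $g(\mu_{v^*})$ by Eqn.~\eqref{eqn:layers}, take expectations, and use
$1-\kappa \ge h(\rho)$. This gives Eqn.~\eqref{eqn:surplus}.
\qed
\end{proof}

On $[0,1]$, the function $\varphi$ lies above the line $\kappa z$ and $\psi$
lies below it. The excess pays for the deficit as long as $\varphi$ has enough
weight.

\begin{lemma}
\label{lem:scalar}
If $0 \le b \le (e-2)\,a$, and in particular if $0 \le b \le a/2$, then
\[
  a\,\varphi(z) + b\,\psi(z) ~\ge~ \kappa\,(a+b)\,z
  \qquad \text{for all } 0 \le z \le 1~.
\]
\end{lemma}

\begin{proof}
Let $f(z)$ be the left side minus the right side, so that $f(0)=f(1)=0$. The
derivative $f'(z) = a e^{-z} + b e^{z-1} - \kappa(a+b)$ is convex, and
$f'(1) = (b-(e-2)a)/e \le 0$. If $f(z)<0$, then $f'(z_1)<0<f'(z_2)$ for some
$z_1<z<z_2<1$. This contradicts the convexity of $f'$ on $[z_1,1]$.
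\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $H = \int_0^r h(\rho) \D\rho$. Integrate Lemma~\ref{lem:surplus} over $\rho$
and exchange the order of the double integral:
\[
  \int_0^1 W(\rho) \D\rho ~\ge~
  \int_0^r \Big( g(t)\,\varphi(P(t)) + t\,g'(t)\,\psi(P(t)) \Big) \D t
  + \Big( (1-r)\,\varphi(P(1)) + H\,\psi(P(1)) \Big)~.
\]
Lemma~\ref{lem:scalar} applies to both brackets. For the first, we have
$g'(t) = \kappa g(t)/(1-\kappa t)$, so
\[
  0 \le \frac{t\,g'(t)}{g(t)} \le \frac{1-c}{c} < \frac12
  \qquad\text{and}\qquad
  \kappa\,\big(g(t)+t\,g'(t)\big) = g'(t)~.
\]
For the second, $0 \le H \le (1-\kappa)\,r < 0.2 < (1-r)/2$, and by
Eqn.~\eqref{eqn:g},
\[
  \kappa\,(1-r+H) = \int_0^1 g(t) \D t - \kappa^2 r
  = (1-\kappa c) - \kappa\,(1-c) = 1-\kappa~.
\]
Therefore
\[
  \int_0^1 W(\rho) \D\rho
  ~\ge~ \int_0^r g'(t)\,P(t) \D t + (1-\kappa)\,P(1)
  ~=~ \sum_v p\,x_{uv}\big(g(\mu_v)-g(0)\big)~,
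\]
where the equality is Eqn.~\eqref{eqn:layers} with $\rho=0$. When we substitute
this into Eqn.~\eqref{eqn:baseline}, the critical ranks cancel and leave
$(1-g(0))\sum_v p\,x_{uv} = \Gamma\sum_v p\,x_{uv}$. Averaging over the ranks
and outcomes that we fixed proves Eqn.~\eqref{eqn:dual}, and
Lemma~\ref{lem:dual} gives the theorem.
\qed
\end{proof}

\begin{remark}
The proof also gives the vertex-weighted extension mentioned in~\cite{HJSSWZ}.
Following Aggarwal et al.~\cite{AGKM}, order the offline vertices by decreasing
offers $w_u(1-g(\rho_u))$, with ties going to the smaller rank. Multiply both
shares of a match $(u,v)$ by $w_u$. When analyzing $u$, scale the weights so
that $w_u=1$. Let $\mu_v$ be the supremum of the ranks at which $u$ precedes the
reference partner of $v$ ($0$ if there is no such rank, and $1$ if there is no
partner). If $\mu_v<1$, that partner offers at least $1-g(\mu_v)$, because $g$
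is continuous on $[0,1)$. So Lemma~\ref{lem:structure} holds for all but
finitely many $\rho$, by the same proof with the new order. The remaining steps
use the algorithm only through that lemma.
\end{remark}

\section{A Matching Hard Instance}
\label{sec:tight}

\begin{theorem}
\label{thm:tight}
For every $\epsilon>0$ and every sufficiently large integer $d$, there is an
instance with $p=1/d$ on which Ranking has $\ALG \le (\Gamma+\epsilon)\,\OPT$.
\end{theorem}

\begin{proof}
Let $\lambda = -(\ln c)/\kappa \approx 0.62$ and $\kappa_d = 1-(1-1/d)^d$. We
fix $d$, put $n = \lfloor \lambda m \rfloor$, and let $m \to \infty$.

\smallskip
\noindent\emph{Instance.~}
The offline side consists of $u_1,\dots,u_n$ and a \emph{pool} of $m$ further
vertices. Each offline vertex owns a group of $d$ online vertices adjacent to
it, so $\OPT=n+m$. The groups of $u_1,\dots,u_n$ arrive first, one after
another, and are also adjacent to the entire pool. The groups of the pool
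vertices arrive last and have no other edges.

For $0 \le i \le n$, let $Z_i$ be the number of successful pool vertices after
$i$ groups. These are the $Z_i$ pool vertices of least rank. The first $n$
groups yield at most $n$ successes in expectation. Afterwards, each available
pool vertex succeeds with probability $\kappa_d$. Hence
\begin{equation}
\label{eqn:hard}
  \ALG ~\le~ n + \kappa_d\,(m-\E Z_n)~.
\end{equation}

\noindent\emph{Recurrence.~}
Let $\sigma_j$ be the $j$-th smallest rank in the pool, and let
$\Delta = \max_j |\sigma_j - j/m|$. The Glivenko--Cantelli theorem gives
$\E\Delta \to 0$. Also, $Z_n$ is stochastically dominated by a binomial variable
of mean $n \le \lambda m$, so $\Pr[Z_n>m-d] \to 0$ by Chebyshev's inequality.
Thus $\delta = d/m + \E\Delta + \Pr[Z_n>m-d]$ tends to $0$.

Condition on the pool ranks and on the run before group $i \le n$, and suppose
that $Z_{i-1} \le m-d$. The pool vertex of rank $\sigma_{Z_{i-1}+d}$ is then
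available at every arrival of group $i$. So the whole group is matched, and it
yields one success in expectation. For $u_i$ to succeed, its rank must be below
$\sigma_{Z_{i-1}+d}$, and one of its $d$ edges must have a successful outcome.
Neither its rank nor these outcomes have affected the run so far. Hence $u_i$
succeeds with probability at most $\kappa_d\,((Z_{i-1}+d)/m+\Delta)$. All other
successes of the group belong to the pool. Taking expectations, and using
$Z_i \ge Z_{i-1}$ when $Z_{i-1}>m-d$, we obtain
\[
  \E Z_i ~\ge~ \Big(1-\frac{\kappa_d}{m}\Big)\,\E Z_{i-1} + 1 - \delta~.
\]
Since $Z_0=0$, it follows that
$\kappa_d\,\E Z_n \ge (1-\delta)\,m\,\big(1-(1-\kappa_d/m)^n\big)$. By
Eqn.~\eqref{eqn:hard},
\[
  \limsup_{m\to\infty} \frac{\ALG}{\OPT}
  ~\le~ \frac{\lambda+\kappa_d-1+e^{-\kappa_d\lambda}}{1+\lambda}~.
\]
As $d\to\infty$, the right-hand side tends to
$(\lambda+\kappa-1+c)/(1+\lambda)$. Eqn.~\eqref{eqn:c} can be written as
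$\kappa-1+c = 1-\kappa c\,(1+\lambda)$, so this limit equals
$1-\kappa c=\Gamma$.
\qed
\end{proof}

\end{document}
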